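\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim*}{Claim}

\newcommand{\dom}[1]{{\rm dom}(#1)}
\newcommand{\supp}[1]{{\rm sprt}(#1)}
\newcommand{\cof}[1]{{\rm cof}(#1)}
\newcommand{\POT}[1]{\wp(#1)}
\newcommand{\Set}[2]{\{{#1}~\vert~{#2}\}}
\newcommand{\seq}[2]{\langle{#1}~\vert~{#2}\rangle}
\newcommand{\anf}[1]{\text{``}\,{#1}\,\text{''}}
\newcommand{\NS}[1]{{NS}_{#1}}
\newcommand{\HH}[1]{{\rm H}(#1)}
\newcommand{\PFA}{{\rm PFA}}
\newcommand{\MM}{{\rm MM}}
\newcommand{\FA}{{\rm FA}}
\newcommand{\SCFA}{{\rm SCFA}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\GCH}{{\rm GCH}}
\newcommand{\VV}{{\rm V}}
\newcommand{\LL}{{\rm L}}
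\newcommand{\PPP}{\mathbb{P}}
\newcommand{\QQQ}{\mathbb{Q}}
\newcommand{\RRR}{\mathbb{R}}

\title[Guessing sequences and non-stationary ideals]{Guessing sequences and the definability of non-stationary ideals under forcing axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Non-stationary ideals, $\Delta_1$-definability, Martin's Maximum, directed closed forcing, guessing sequences}

\begin{document}

\begin{abstract}
Cox and L\"ucke proved that $\MM^{++}$ is compatible with the $\Delta_1$-definability of the non-stationary ideal on the ordinals of countable cofinality below $\omega_2$, together with arbitrarily large values of $2^{\omega_2}$. We give a short proof of their theorem. Assuming only $2^{\omega_1}=\omega_2$, we construct a ${<}\omega_2$-directed closed poset that adds a diamond-like sequence from which stationarity can be read off. The argument uses neither stationary reflection nor approachability, and it also applies to $\PFA$. Under $\CH$, the same construction yields their theorem on the full non-stationary ideal on $\omega_2$.
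\end{abstract}

\maketitle

\section{Introduction}

A subset of an uncountable regular cardinal $\kappa$ belongs to the \emph{non-stationary ideal} $\NS{\kappa}$ if some closed unbounded set avoids it. Hence, for every stationary $S\subseteq\kappa$, the \emph{restriction}
$$\NS{}\restriction S ~ = ~ \NS{\kappa}\cap\POT{S}$$
has a $\Sigma_1$-definition with parameters $\kappa$ and $S$. It is much less clear whether stationarity can be witnessed in a similar way. A collection of subsets of $\kappa$ is \emph{$\mathbf{\Delta}_1(\HH{\kappa^+})$-definable} if it has both a $\Sigma_1$-definition and a $\Pi_1$-definition with parameters in $\HH{\kappa^+}$. For $m<2$, we write $S^2_m=\Set{\gamma<\omega_2}{\cof{\gamma}=\omega_m}$.

The question of when non-stationary ideals are definable in this sense goes back to the work of Mekler and Shelah \cite{MS} and of Mekler and V\"a\"an\"anen \cite{MV} on \emph{canary trees}. Hyttinen and Rautila \cite{HR} corrected the construction of \cite{MS} and extended it to successors of regular cardinals. Friedman, Hyttinen and Kulikov \cite{FHK} forced further restrictions to be definable over models of the $\GCH$. Friedman, Wu and Zdomskyy \cite{FWZ} did the same over $\LL$ for the full ideal on a successor cardinal. A survey can be found in \cite{LSurvey}.

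In \cite{CL}, Cox and L\"ucke showed that strong forcing axioms leave the complexity of $\NS{}\restriction S^2_0$ undecided. In one direction, adding $\omega_3$ Cohen subsets of $\omega_2$ preserves these axioms and, by results of \cite{LMax}, makes this restriction fail to be $\mathbf{\Delta}_1(\HH{\omega_3})$-definable. The other direction is their main result, \cite[Theorem 1.2]{CL}. The purpose of this paper is to give a short proof of it. The version stated here also covers $\PFA=\PFA^{+0}$, which is excluded in \cite{CL}.

\begin{theorem}\label{MainTheorem1}
Let $\mu\leq\omega_1$ be a cardinal and let $\FA$ be $\MM^{+\mu}$ or $\PFA^{+\mu}$. If $\FA$ holds and $\theta$ is an infinite cardinal with $\theta^{\omega_2}=\theta$, then some ${<}\omega_2$-directed closed, cardinal-preserving poset forces that $\FA$ holds, that $2^{\omega_2}=\theta$ and that $\NS{}\restriction S^2_0$ is $\mathbf{\Delta}_1(\HH{\omega_3})$-definable.
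\end{theorem}

One additional lemma gives their second result, \cite[Theorem 1.3]{CL}.

\begin{theorem}\label{MainTheorem2}
Let $\FA$ be $\SCFA$ or $\FA^+(\text{$\sigma$-closed})$. If $\FA$, $\CH$ and $2^{\omega_1}=\omega_2$ hold and $\theta$ is an infinite cardinal with $\theta^{\omega_2}=\theta$, then some ${<}\omega_2$-directed closed, cardinal-preserving poset forces that $\FA$ holds, that $2^{\omega_2}=\theta$ and that $\NS{\omega_2}$ is $\mathbf{\Delta}_1(\HH{\omega_3})$-definable.
\end{theorem}

The proof in \cite{CL} reaches $S^2_0$ indirectly. It first makes the ideal definable on the approachable part of $S^2_1$ by generically embedding many trees into a single one. This step (\cite[Theorem 4.2]{CL}, which we neither use nor reprove) requires an analysis of the iteration of \cite{HR} with internally approachable models. It also requires a generalization of a lemma of Jensen in order to obtain directed closure. Stationary reflection then transfers the definability to $S^2_0$.

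We instead code the stationary subsets of $S^2_0$ themselves. Our poset adds a sequence $d$ that makes guesses at points of $S^2_1$. For each stationary $A\subseteq S^2_0$, it also adds an unbounded set $X$ such that $d$ never guesses the pair $(A,X)$. Since no guess is made at a point of countable cofinality, the tails of the construction are $\sigma$-closed, and so the coded sets stay stationary. At the limit of $\omega_1$ conditions, we may choose the next guess. Making no guess gives directed closure, and guessing a prescribed pair shows that no other set receives a code. Forcing axioms play no role in this construction. In particular, it shows without large cardinals that $\NS{\omega_2}$ can be $\mathbf{\Delta}_1(\HH{\omega_3})$-definable while $2^{\omega_2}$ is arbitrarily large. In \cite{CL}, this answer to \cite[Problem 3.3]{FWZ} depends on stationary reflection.

The ingredients of the construction have earlier sources. The closest is an argument in \cite{FHK} that, under the $\GCH$, codes the stationary subsets of one set by destroying guesses of a generic diamond sequence on a disjoint set. Forbidding at most one node on each level, and choosing this node at the end of a descending sequence of conditions, is the mechanism behind the generic trees of \cite{MS}, \cite{HR} and \cite{CL}. Our Lemma \ref{lemma:CH} is a simple relative of the properness of tails proved in the last two papers. The shape of our conditions follows the \emph{club coding} of Asper\'o and Friedman \cite{AF} and of Asper\'o, Holy and L\"ucke \cite{AHL}. Finally, Hoffelner, Larson, Schindler and Wu \cite{HLSW} use a different iteration that certifies stationary sets relative to a generic parameter, at $\omega_1$.

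\section{Preliminaries}

This section collects the standard facts that we need. For a class $\Gamma$ of posets and a cardinal $\mu\leq\omega_1$, the axiom $\FA^{+\mu}(\Gamma)$ says the following: given a poset in $\Gamma$, $\omega_1$ dense subsets and $\mu$ names for stationary subsets of $\omega_1$, some filter meets the dense sets and interprets the names as stationary sets. The axioms $\PFA^{+\mu}$ and $\MM^{+\mu}$ are its instances for proper posets and for posets preserving stationary subsets of $\omega_1$, respectively. The superscripts $+$ and $++$ stand for $+1$ and $+\omega_1$. The axiom $\SCFA$ is the forcing axiom for Jensen's subcomplete posets \cite{Jensen}.

As in \cite{CL}, we quote the following two results. They are the only facts about forcing axioms that we use.

\begin{theorem}\label{theorem:Quoted}
\begin{enumerate}
\item\label{item:Arithmetic} {\rm (\cite[Theorems 16.20 and 31.23]{Jech})} $\PFA$ implies $2^{\omega_1}=\omega_2$.
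\item\label{item:Preservation} {\rm (\cite{Larson}, \cite[Theorem 4.7]{Cox}, \cite{FR})} Forcing with a ${<}\omega_2$-directed closed poset preserves each of $\MM^{+\mu}$ and $\PFA^{+\mu}$ for $\mu\leq\omega_1$, as well as $\FA^+(\text{$\sigma$-closed})$ and $\SCFA$.
\end{enumerate}
\end{theorem}

Throughout, $\chi$ denotes a sufficiently large regular cardinal, and we omit checks in forcing statements. The next lemma is well known.

\begin{lemma}\label{lemma:Standard}
\begin{enumerate}
\item\label{item:Bound} If $H$ is generic over $\VV$ for a ${<}\omega_2$-closed poset, then every $D\subseteq H$ of size at most $\omega_1$ in $\VV[H]$ lies in $\VV$ and has a lower bound in $H$.
\item\label{item:Sigma} Forcing with a $\sigma$-closed poset preserves the stationarity of subsets of $S^2_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Closure gives $D\in\VV$. For each $p\in D$, the conditions that extend $p$ or are incompatible with $p$ form a dense open set. The intersection of these sets is dense, and any of its elements in $H$ is a lower bound for $D$.

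(2) Let $B\subseteq S^2_0$ be stationary, let $p$ be a condition and let $\dot{C}$ be a name for a club in $\omega_2^\VV$. Pick $M\prec\HH{\chi}$ containing the poset, $p$ and $\dot{C}$, with $\delta=M\cap\omega_2\in B$. Since $\cof{\delta}=\omega$, there is a descending $\omega$-sequence of elements of $M$ below $p$ that forces cofinally many ordinals below $\delta$ into $\dot{C}$. Any lower bound forces $\delta\in\dot{C}$.
\end{proof}

\section{The main technical result}

In this section, we construct the poset behind both theorems. It adds an object of the following kind.

\begin{definition}
A \textbf{guessing sequence} is a function $d$ with $\dom{d}\subseteq S^2_1$ such that each $d(\gamma)$ is a pair $(a,y)$ of subsets of $\gamma$ with $y$ unbounded in $\gamma$. It \textbf{guesses} a pair $(A,X)$ of subsets of $\omega_2$ if $d(\gamma)=(A\cap\gamma,X\cap\gamma)$ for some $\gamma\in\dom{d}$.
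\end{definition}

\begin{theorem}\label{theorem:Technical}
Assume $2^{\omega_1}=\omega_2$ and let $\theta$ be an infinite cardinal with $\theta^{\omega_2}=\theta$. Let $S=S^2_0$, or assume $\CH$ and let $S=\omega_2$. Then there is a ${<}\omega_2$-directed closed poset $\PPP$ with the $\omega_3$-chain condition that forces the following statements:
\begin{enumerate}
\item $2^{\omega_2}=\theta$.
\item There is a guessing sequence $d$ such that a set $A\subseteq S$ is non-stationary if and only if $d$ guesses $(A,X)$ for every unbounded $X\subseteq\omega_2$.
\end{enumerate}
\end{theorem}

Fix $\theta$ and $S$ as in the theorem. Note that $\cof{\theta}>\omega_2$. Our poset will be a suborder of the following one.

\begin{definition}
Let $\RRR$ be the set of all triples $p=(\delta_p,d_p,x_p)$ such that:
\begin{enumerate}
\item $\delta_p<\omega_2$ is an ordinal, the \textbf{height} of $p$.
\item $d_p$ is a guessing sequence with $\dom{d_p}\subseteq\delta_p+1$.
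\item $x_p$ is a function from a set $\supp{p}\subseteq\theta$ of size at most $\omega_1$ to $\POT{\delta_p}$.
\end{enumerate}
We let $q\leq p$ if $\delta_p\leq\delta_q$, $d_p=d_q\restriction(\delta_p+1)$, $\supp{p}\subseteq\supp{q}$ and $x_p(\xi)=x_q(\xi)\cap\delta_p$ for all $\xi\in\supp{p}$. For $\alpha\leq\theta$, we set $p\restriction\alpha=(\delta_p,d_p,x_p\restriction\alpha)$.
\end{definition}

The poset $\RRR$ has size $\theta$ and greatest element $(0,\emptyset,\emptyset)$. Fix a list $\seq{b_\xi}{\xi<\theta}$ of the subsets of $\omega_2\times\RRR$ of size at most $\omega_2$ in which each of them occurs unboundedly often.

\begin{definition}\label{definition:Poset}
We define suborders $\PPP_\alpha$ of $\RRR$ for $\alpha\leq\theta$, and $\PPP_\alpha$-names $\dot{A}_\alpha$ for $\alpha<\theta$, by simultaneous recursion.
\begin{enumerate}
\item $\PPP_\alpha$ consists of all $p\in\RRR$ with $\supp{p}\subseteq\alpha$ that satisfy the following statement for all $\xi\in\supp{p}$ and $\gamma\in\dom{d_p}$:
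\begin{itemize}
\item[$(*)_{\xi,\gamma}$] There is $w\in\PPP_\xi$ with $p\leq w$ and
$$w\Vdash_{\PPP_\xi}\anf{(\dot{A}_\xi\cap\gamma, ~ x_p(\xi)\cap\gamma)\neq d_p(\gamma)}.$$
\end{itemize}
\item If $H$ is $\PPP_\alpha$-generic over $\VV$, then $\dot{A}_\alpha^H$ equals $\Set{\gamma}{\exists p\in H ~ (\gamma,p)\in b_\alpha}$ if this set is a stationary subset of $S$ in $\VV[H]$, and equals $S$ otherwise.
\end{enumerate}
We set $\PPP=\PPP_\theta$.
\end{definition}

Clearly $\PPP_\alpha=\Set{p\in\PPP}{\supp{p}\subseteq\alpha}$. If $p\in\PPP$, then $p\restriction\alpha\in\PPP_\alpha$, with the same witnesses $w$. The requirement $(*)_{\xi,\gamma}$ is usually automatic:

\begin{proposition}\label{proposition:Automatic}
Let $q\in\RRR$, $\xi\in\supp{q}$ and $\gamma\in\dom{d_q}$. Then $q$ satisfies $(*)_{\xi,\gamma}$ in each of the following cases:
\begin{enumerate}
\item\label{item:Old} There is $p\in\PPP$ with $q\leq p$, $\xi\in\supp{p}$ and $\gamma\leq\delta_p$.
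\item\label{item:Bounded} The set $x_q(\xi)\cap\gamma$ is bounded in $\gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
In the first case, a witness for $p$ is a witness for $q$. In the second case, the greatest element of $\RRR$ is a witness, because the second component of $d_q(\gamma)$ is unbounded in $\gamma$.
\end{proof}

It follows that we stay in $\PPP$ if we add a coordinate with value $\emptyset$ to a condition $p$. We also stay in $\PPP$ if we raise the height of $p$ and add arbitrary ordinals $\geq\delta_p$ to the sets $x_p(\xi)$, while keeping $d_p$. We refer to these operations as \emph{free extensions}.

The next lemma provides all the lower bounds that we need.

\begin{lemma}\label{lemma:Key}
Let $\alpha\leq\theta$, let $D\subseteq\PPP$ be non-empty and directed with $\vert D\vert\leq\omega_1$, and let $r\in\PPP_\alpha$ extend $p\restriction\alpha$ for all $p\in D$. Set $\delta=\sup_{p\in D}\delta_p$, and define a function $x$ on $\bigcup_{p\in D}\supp{p}\setminus\alpha$ by
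$$x(\xi) ~ = ~ \bigcup\Set{x_p(\xi)}{p\in D, ~ \xi\in\supp{p}}.$$
Assume that one of the following statements holds:
\begin{enumerate}
\item[(a)] $\delta\notin\dom{d_r}$, or $\delta=\delta_p$ for some $p\in D$.
\item[(b)] $\delta\in\dom{d_r}$, and for every $\xi\in\dom{x}$ there is $p\in D$ with
$$p\restriction\xi\Vdash_{\PPP_\xi}\anf{(\dot{A}_\xi\cap\delta, ~ x(\xi))\neq d_r(\delta)}.$$
\end{enumerate}
Then $q=(\delta_r,d_r,x_r\cup x)$ is a lower bound for $D$ in $\PPP$ with $q\restriction\alpha=r$.
\end{lemma}

\begin{proof}
We have $x(\xi)\subseteq\delta\leq\delta_r$ for all $\xi\in\dom{x}$, so $q\in\RRR$. Since $D$ is directed, $x(\xi)\cap\delta_p=x_p(\xi)$ for all $p\in D$ and $\xi\in\supp{p}\setminus\alpha$. Hence $q$ extends $r$ and every element of $D$.

It remains to check $(*)_{\xi,\gamma}$ for $\xi\in\supp{q}$ and $\gamma\in\dom{d_r}$. If $\xi<\alpha$, then Proposition \ref{proposition:Automatic}.\eqref{item:Old} applies with $r$. So let $\xi\geq\alpha$. If $\gamma\leq\delta_p$ for some $p\in D$, then directedness lets us assume $\xi\in\supp{p}$, and Proposition \ref{proposition:Automatic}.\eqref{item:Old} applies with $p$. If $\gamma>\delta$, then Proposition \ref{proposition:Automatic}.\eqref{item:Bounded} applies. In the remaining case, $\gamma=\delta$ and (a) fails, so (b) provides a witness $p\restriction\xi$.
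\end{proof}

\begin{corollary}\label{corollary:Basic}
Let $\alpha\leq\theta$.
\begin{enumerate}
\item $\PPP_\alpha$ is ${<}\omega_2$-directed closed.
\item If $p\in\PPP$ and $r\in\PPP_\alpha$ extends $p\restriction\alpha$, then there is $q\leq p$ in $\PPP$ with $q\restriction\alpha=r$.
\item $\PPP$ satisfies the $\omega_3$-chain condition.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Let $D\subseteq\PPP_\alpha$ be non-empty and directed with $\vert D\vert\leq\omega_1$. Apply Lemma \ref{lemma:Key} with $0$ in place of $\alpha$ and
$$r ~ = ~ \Big(\sup_{p\in D}\delta_p, ~ \bigcup_{p\in D}d_p, ~ \emptyset\Big) ~ \in ~ \PPP_0.$$
Statement (a) holds, and the resulting lower bound lies in $\PPP_\alpha$.

(2) Apply Lemma \ref{lemma:Key} with $D=\{p\}$. Again, (a) holds.

(3) Since $2^{\omega_1}=\omega_2$, the $\Delta$-system lemma shows that among any $\omega_3$ conditions there are two, $p$ and $q$, such that $\delta_p=\delta_q$, $d_p=d_q$ and $x_p\cup x_q$ is a function. By Proposition \ref{proposition:Automatic}.\eqref{item:Old}, the triple $(\delta_p,d_p,x_p\cup x_q)$ is a common extension in $\PPP$.
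\end{proof}

In particular, $\PPP$ preserves all cardinals and cofinalities, $\PPP_\alpha$ is a complete suborder of $\PPP$, and $p\mapsto p\restriction\alpha$ is a projection. Thus, if $p$ forces in $\PPP$ a $\Sigma_0$-statement about $\dot{A}_\xi$ and ground model sets, then $p\restriction\xi$ forces it in $\PPP_\xi$.

From now on, let $G$ be $\PPP$-generic over $\VV$. For $\alpha<\theta$, the filter $G_\alpha=G\cap\PPP_\alpha$ is $\PPP_\alpha$-generic over $\VV$, and $G$ is generic over $\VV[G_\alpha]$ for the suborder
$$\PPP/G_\alpha ~ = ~ \Set{p\in\PPP}{p\restriction\alpha\in G_\alpha}$$
of $\PPP$. For $\xi<\theta$, we set
$$A_\xi=\dot{A}_\xi^{G_\xi} \quad\text{and}\quad X_\xi=\bigcup\Set{x_p(\xi)}{p\in G, ~ \xi\in\supp{p}}.$$
Finally, $d=\bigcup_{p\in G}d_p$ is a guessing sequence that already lies in $\VV[G_0]$.

\begin{lemma}\label{lemma:Tails}
If $\alpha<\theta$, then $\PPP/G_\alpha$ is $\sigma$-closed in $\VV[G_\alpha]$.
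\end{lemma}

\begin{proof}
Let $D$ be the range of a descending $\omega$-sequence in $\PPP/G_\alpha$. Then $D\in\VV$, and Lemma \ref{lemma:Standard}.\eqref{item:Bound} yields $r\in G_\alpha$ below $p\restriction\alpha$ for all $p\in D$. The supremum of the heights of elements of $D$ is either attained or of countable cofinality. Since $\dom{d_r}\subseteq S^2_1$, statement (a) of Lemma \ref{lemma:Key} holds. We obtain a lower bound $q$ for $D$ with $q\restriction\alpha=r\in G_\alpha$.
\end{proof}

The following lemma is needed only when $S=\omega_2$. It plays no role in the proof of Theorem \ref{MainTheorem1}.

\begin{lemma}\label{lemma:CH}
If $\CH$ holds and $\alpha<\theta$, then forcing with $\PPP/G_\alpha$ over $\VV[G_\alpha]$ preserves the stationarity of subsets of $S^2_1$.
\end{lemma}

\begin{proof}
Work in $\VV[G_\alpha]$, where $\CH$ still holds, and set $\QQQ=\PPP/G_\alpha$.

\begin{claim*}
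Every $p\in\QQQ$ has extensions $q_0,q_1\in\QQQ$ of arbitrarily large height above $\delta_p$ such that $\delta_p\in x_{q_1}(\xi)\setminus x_{q_0}(\xi)$ for all $\xi\in\supp{p}\setminus\alpha$.
\end{claim*}

\begin{proof}[Proof of the Claim]
By free extensions and genericity, there is $r\in G_\alpha$ below $p\restriction\alpha$ with $\delta_r>\delta_p$ as large as desired. Set $q_0=(\delta_r,d_r,x_r\cup x_p\restriction[\alpha,\theta))$. Obtain $q_1$ from $q_0$ by adding $\delta_p$ to $x_{q_0}(\xi)$ for every $\xi\in\supp{p}\setminus\alpha$. Both triples extend $r$ and $p$. They satisfy $(*)_{\xi,\gamma}$ by Proposition \ref{proposition:Automatic}.\eqref{item:Old} if $\xi<\alpha$ or $\gamma\leq\delta_p$, and by Proposition \ref{proposition:Automatic}.\eqref{item:Bounded} otherwise.
\end{proof}

Let $B\subseteq S^2_1$ be stationary, let $p_0\in\QQQ$ and let $\dot{C}$ be a $\QQQ$-name for a club in $\omega_2$. By $\CH$, there is $M\prec\HH{\chi}$ that is closed under $\omega$-sequences and satisfies $\alpha,\QQQ,p_0,\dot{C}\in M$ and $\delta=M\cap\omega_2\in B$. Fix an increasing sequence $\seq{\beta_i}{i<\omega_1}$ cofinal in $\delta$. Let $y$ be the second component of $d(\delta)$ if $\delta\in\dom{d}$, and let $y=\emptyset$ otherwise.

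We build a descending sequence $\seq{p_i}{i<\omega_1}$ in $\QQQ\cap M$. At limit steps, we use Lemma \ref{lemma:Tails} and the closure of $M$. Given $p_i$, elementarity yields $p\leq p_i$ in $\QQQ\cap M$ with $\delta_p\geq\beta_i$ that forces some ordinal in $[\beta_i,\delta)$ into $\dot{C}$. Pick $q_0,q_1\in M$ for $p$ as in the claim. Set $p_{i+1}=q_0$ if $\delta_p\in y$, and $p_{i+1}=q_1$ otherwise.

The set $D=\Set{p_i}{i<\omega_1}$ lies in $\VV$, and the heights of its elements have supremum $\delta$. Pick $r\in G_\alpha$ below all $p_i\restriction\alpha$, and define $x$ as in Lemma \ref{lemma:Key}. The choice of $p_{i+1}$ ensures that $x(\xi)\neq y$ for all $\xi\in\supp{p_i}\setminus\alpha$. Hence statement (b) of that lemma holds if $\delta\in\dom{d_r}$, and (a) holds otherwise. So $D$ has a lower bound in $\QQQ$, and this condition forces $\delta\in\dot{C}\cap B$.
\end{proof}

Next, we determine which sets are coded by $d$.

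\begin{lemma}\label{lemma:Coding}
In $\VV[G]$, the following statements are equivalent for every $A\subseteq\omega_2$:
\begin{enumerate}
\item $A=A_\xi$ for some $\xi<\theta$.
\item There is an unbounded $X\subseteq\omega_2$ such that $d$ does not guess $(A,X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\xi<\theta$. By free extensions and genericity, $X_\xi$ is unbounded in $\omega_2$. Given $\gamma\in\dom{d}$, pick $p\in G$ with $\xi\in\supp{p}$ and $\gamma\leq\delta_p$. Every witness to $(*)_{\xi,\gamma}$ for $p$ lies in $G_\xi$, and therefore $(A_\xi\cap\gamma,X_\xi\cap\gamma)\neq d(\gamma)$. So $d$ does not guess $(A_\xi,X_\xi)$.

For the converse, work in $\VV$. Suppose that $p_0\in\PPP$ forces that $\dot{X}$ is an unbounded subset of $\omega_2$ and that $\dot{A}$ is a subset of $\omega_2$ different from every $\dot{A}_\xi$. It suffices to find an extension of $p_0$ that forces $(\dot{A},\dot{X})$ to be guessed.

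We build a descending sequence $\seq{p_i}{i<\omega_1}$ in $\PPP$, taking lower bounds at limit steps. Suppose that $p_i$ is given. The set $\supp{p_i}$ has size at most $\omega_1$, and $\PPP$ keeps $\omega_2$ regular and adds no bounded subsets to it. Hence there are $p_{i+1}\leq p_i$, an ordinal $\beta_i$ with $\delta_{p_i}<\beta_i\leq\delta_{p_{i+1}}$ and sets $a_i,y_i\subseteq\beta_i$ such that $y_i\not\subseteq\delta_{p_i}$ and $p_{i+1}$ forces
$$\dot{A}\cap\beta_i=a_i, \qquad \dot{X}\cap\beta_i=y_i, \qquad \dot{A}_\xi\cap\beta_i\neq a_i ~ \text{ for all $\xi\in\supp{p_i}$}.$$

Set $\delta=\sup_i\delta_{p_i}=\sup_i\beta_i$, $a=\bigcup_i a_i$ and $y=\bigcup_i y_i$. Then $\delta\in S^2_1$ and $y$ is unbounded in $\delta$. Hence
$$r ~ = ~ \Big(\delta, ~ \bigcup_{i<\omega_1}d_{p_i}\cup\{(\delta,(a,y))\}, ~ \emptyset\Big)$$
is an element of $\PPP_0$ below every $p_i\restriction 0$. If $\xi\in\supp{p_i}$, then $p_{i+1}\restriction\xi$ forces $\dot{A}_\xi\cap\beta_i\neq a_i=a\cap\beta_i$, and so it forces $\dot{A}_\xi\cap\delta\neq a$. Thus statement (b) of Lemma \ref{lemma:Key} holds for $\alpha=0$ and $D=\Set{p_i}{i<\omega_1}$. The resulting lower bound $q$ satisfies $d_q(\delta)=(a,y)$ and forces $(\dot{A}\cap\delta,\dot{X}\cap\delta)=(a,y)$.
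\end{proof}

We can now assemble the proof of the technical result.

\begin{proof}[Proof of Theorem \ref{theorem:Technical}]
Corollary \ref{corollary:Basic} gives the directed closure and the chain condition. Since $\vert\PPP\vert\leq\theta=\theta^{\omega_2}$, there are at most $\theta$ nice names for subsets of $\omega_2$. By free extensions and genericity, the sets $X_\xi$ are pairwise distinct. Hence $2^{\omega_2}=\theta$ in $\VV[G]$.

By Lemma \ref{lemma:Coding}, it remains to show that the sets $A_\xi$ are exactly the stationary subsets of $S$ in $\VV[G]$. By definition, $A_\xi$ is a stationary subset of $S$ in $\VV[G_\xi]$. If $A_\xi\cap S^2_0$ is stationary there, then it stays stationary in $\VV[G]$ by Lemmas \ref{lemma:Tails} and \ref{lemma:Standard}.\eqref{item:Sigma}. Otherwise $S=\omega_2$, $\CH$ holds and $A_\xi\cap S^2_1$ is stationary in $\VV[G_\xi]$, so Lemma \ref{lemma:CH} applies.

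Conversely, let $A\subseteq S$ be stationary in $\VV[G]$. The chain condition yields a set $b\subseteq\omega_2\times\PPP$ of size at most $\omega_2$ in $\VV$ with $A=\Set{\gamma}{\exists p\in G ~ (\gamma,p)\in b}$. Since $\cof{\theta}>\omega_2$, there is $\xi<\theta$ with $b\subseteq\omega_2\times\PPP_\xi$ and $b_\xi=b$. Then $A$ lies in $\VV[G_\xi]$ and is stationary there, so $A=A_\xi$.
\end{proof}

\section{Applications}

The theorems stated in the introduction follow quickly from Theorem \ref{theorem:Technical}.

\begin{corollary}\label{corollary:Definable}
In the situation of Theorem \ref{theorem:Technical}, the poset $\PPP$ preserves cardinals and cofinalities and forces that $\NS{}\restriction S$ is $\mathbf{\Delta}_1(\HH{\omega_3})$-definable.
\end{corollary}

\begin{proof}
Preservation follows from the closure and the chain condition. In the extension, $\NS{}\restriction S$ has its usual $\Sigma_1$-definition. Moreover, $A\in\NS{}\restriction S$ holds if and only if
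$$A\subseteq S ~ \wedge ~ \forall X ~ \big[\text{$X$ is an unbounded subset of $\omega_2$} ~ \longrightarrow ~ \text{$d$ guesses $(A,X)$}\big].$$
The formula in brackets is $\Sigma_0$, so this is a $\Pi_1$-definition with parameters $\omega_2$, $S$ and $d$. All three parameters lie in $\HH{\omega_3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainTheorem1}]
The axiom $\FA$ implies $\PFA$, and hence $2^{\omega_1}=\omega_2$ by Theorem \ref{theorem:Quoted}.\eqref{item:Arithmetic}. Apply Theorem \ref{theorem:Technical} and Corollary \ref{corollary:Definable} with $S=S^2_0$. The resulting poset preserves $\FA$ by Theorem \ref{theorem:Quoted}.\eqref{item:Preservation}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainTheorem2}]
Apply Theorem \ref{theorem:Technical} and Corollary \ref{corollary:Definable} with $S=\omega_2$. Again, Theorem \ref{theorem:Quoted}.\eqref{item:Preservation} shows that $\FA$ is preserved.
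\end{proof}

\end{document}
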